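\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cW}{\mathcal W}
\newcommand{\pv}{\mathrm{p.v.}\!\int}

\begin{document}

\title{Saturation of collective oscillations in the finite-size Kuramoto model below the critical coupling: nonlinear shot-noise theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Below the synchronization threshold, the order parameter of $N$ Kuramoto oscillators keeps fluctuating. The existing formulas for its power spectrum and variance rest on linearization. We treat these fluctuations without linearization, for averaging times much longer than $N$. For regularly sampled natural frequencies we prove an explicit bound on the variance, valid for every $N$ and all initial phases. It shows that with this sampling the Lorentzian formula $1/[N(1-K/2)]$ fails at every coupling $0<K<2$. Assuming in addition that the kurtosis of the order parameter is $O(N^\alpha)$ with $\alpha<1/2$, we derive a saturation law for the whole spectrum. The linear spectrum is its small-amplitude approximation and is too large at every frequency. Near the threshold the variance then grows at most logarithmically, so its critical exponent is zero, in contrast to the predicted value $1$ and the numerical estimate $1/4$. For random frequencies, under a similar moment assumption, the linear spectrum remains an upper bound up to a universal factor.
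\end{abstract}

\maketitle

\begin{quotation}
A finite group of oscillators never averages out completely, and its residual signal, the shot noise, is amplified by the coupling. In the linear theory this amplification depends only on the overall distribution of natural frequencies. Long simulations show otherwise: evenly placed and randomly drawn frequencies give very different noise. This paper explains the difference by exact relations for the nonlinear system. Once the observation is long enough to resolve neighboring frequencies, their even placement imposes a ceiling on the noise, and this ceiling can be written in closed form.
\end{quotation}

\section{Introduction}

Populations of coupled phase oscillators are the standard setting for the study of synchronization \cite{Kuramoto,Acebron}. Infinite populations are well described by mean-field reductions \cite{OA}, in which the order parameter vanishes below a critical coupling $K_c$. In a finite population it fluctuates.

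Daido \cite{Daido} calculated the variance of these fluctuations and found that it diverges as $(K_c-K)^{-\gamma'}$ with $\gamma'=1$. Kinetic theory gives the same exponent \cite{HBC}. Kirillov and Klinshov \cite{KK25} used their shot-noise approach \cite{KK22} to obtain the full power spectrum for Lorentzian frequencies and recovered Daido's variance from it. Later work addressed covariances in the Kuramoto--Sakaguchi model \cite{OG} and weak-coupling expansions on general networks \cite{Legare}. None of these approximations is controlled at times of order $N$, when neighboring frequencies are resolved.

The linear theory does not depend on how the frequencies are sampled, but long simulations do. Hong, Chat\'e, Tang and Park \cite{Hong} measured $\gamma'\approx1$ for random sampling and $\gamma'\approx1/4$ for regular sampling, and left the latter value unexplained. Larger simulations have since revised the finite-size exponents of the regular case \cite{Park}. Most recently, Kirillov and Klinshov \cite{KK26} observed that for regular sampling the spectral peak differs several-fold from their formula, and noted that existing theory does not describe the effect.

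In this work we develop a nonlinear theory that applies to arbitrarily long times and to any smooth symmetric unimodal frequency distribution. For regular sampling it gives an unconditional two-sided bound on the variance, Eq.~\eqref{var}. Under a fourth-moment assumption it gives our main result, the saturation law \eqref{law} for the spectrum, and the logarithmic bound \eqref{log}. Equation~\eqref{random} is the counterpart for random sampling.

\section{Model}

We study the system
\begin{equation}\label{model}
\frac{d\theta_j}{dt}=\omega_j+K\im\big(Re^{-i\theta_j}\big),\qquad
R=\frac1N\sum_{j=1}^Ne^{i\theta_j}.
\end{equation}
The frequency density $g$ is smooth, even and strictly decreasing in $|\omega|$, and $G$ is its distribution function. The coupling is subcritical:
\[
0<k\equiv K/K_c<1,\qquad K_c=2/[\pi g(0)].
\]
For the Lorentzian $g=1/[\pi(1+\omega^2)]$ one has $K_c=2$.

The sampling is \emph{random} if the $\omega_j$ are drawn independently from $g$. It is \emph{regular} if $G(\omega_j)=u_j\equiv(j-\frac12)/N$. The choice $u_j=j/(N+1)$ of Ref.~\onlinecite{KK26} only replaces $N$ by $N+1$ in the spacings and leads to the same large-$N$ results.

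Let $\langle\cdot\rangle$ be the average over $0\le t\le T$. The power spectrum and the variance are
\begin{equation}
W(\omega)=\frac1T\bigg|\int_0^TR(t)e^{-i\omega t}dt\bigg|^2,\qquad
D=\langle|R|^2\rangle=\frac1{2\pi}\int W\,d\omega .
\end{equation}
By the \emph{long-time limit} we mean any sequence of solutions with fixed $K$, $N\to\infty$ and $T/N\to\infty$. There is no upper restriction on $T$, so taking $T\to\infty$ first is included. A \emph{limit spectrum} is a subsequential limit of the measures $NW\,d\omega$, tested against continuous functions of compact support. This corresponds to smoothing over a fixed frequency window.

We call the shot noise \emph{weak} if its kurtosis satisfies
\begin{equation}\label{weak}
\langle|R|^4\rangle/D^2=O(N^\alpha)\quad\text{for some }\alpha<1/2 .
\end{equation}
A circular Gaussian signal has kurtosis $2$, so \eqref{weak} excludes only extremely intermittent signals. It is an assumption, and it is not used before Sec.~\ref{sec:weak}.

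\section{Thermodynamic limit}

Put $q=KR/2$. Each $z_j=e^{i\theta_j}$ solves, with $\zeta=\omega_j$, the equation
\begin{equation}\label{ric}
\dot z=i\zeta z+q-q^*z^2 .
\end{equation}
As in the nested configuration of Refs.~\onlinecite{KK22,KK25}, let the same signal $q$ drive an infinite population with initially uniform phases. Its local order parameter $m(\zeta,t)$ is the solution of \eqref{ric} with $m(\zeta,0)=0$ \cite{OA}. Without the quadratic term, this population has the frequency response
\[
S(\omega)=\int\frac{g(\nu)\,d\nu}{0^++i(\omega-\nu)} .
\]
We write
\begin{equation}
\varepsilon=1-\frac K2S=1-\kappa+i\beta,\qquad
\kappa(\omega)=\frac{\pi K}2g(\omega),\qquad
\beta(\omega)=\frac K2\,\pv\frac{g(\nu)\,d\nu}{\omega-\nu},
\end{equation}
and note that $\kappa\le k$. The linear theory \cite{KK25} predicts
\begin{equation}\label{lin}
NW_{\rm lin}=2\pi g/|\varepsilon|^2 .
\end{equation}
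For the Lorentzian, $S=1/(1+i\omega)$ and $ND_{\rm lin}=1/(1-k)$.

We now keep the quadratic term and define, for $\im\zeta\ge0$,
\[
w(\zeta)=\langle q^*m\rangle,\qquad v=\re w,\qquad w_j=\langle q^*z_j\rangle .
\]
The function $w$ is analytic in the closed upper half-plane and has three exact properties:
\begin{gather}
w_j=w(\omega_j)+T^{-1}\ln(1+c_j),\qquad |c_j|<1,\label{P1}\\
v\ge0,\qquad \im w'\le\tfrac12,\label{P2}\\
Nw(\zeta)=\int\frac{i\,d\sigma_N(\nu)}{\zeta-\nu},\qquad
d\sigma_N=\frac N\pi v(\nu)\,d\nu,\qquad
\sigma_N(\mathbb R)=\frac{K^2}4ND .\label{P3}
\end{gather}
They are forms of classical facts: the M\"obius structure of \eqref{ric} \cite{MMS}, the monotonicity of the rotation number \cite{JM}, and the trace formula for the Zakharov--Shabat system \cite{FT}. We include the derivation.

Write $z=b/a$, where $\dot a=q^*b$, $\dot b=i\zeta b+qa$, $a(0)=1$ and $b(0)=z(0)$. Then
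\[
\frac{d}{dt}\big(|a|^2-|b|^2\big)=2|b|^2\im\zeta\ge0 .
\]
Hence $|m|<1$, and $a$ never vanishes if $|z(0)|\le1$. Being affine in $z(0)$, it has the form $a=A(t)[1+c(t)z(0)]$ with $|A|\ge1$ and $|c|<1$. Since $\dot a/a=q^*z$, we get $Tw=\ln A(T)$. This proves analyticity, $v\ge0$ and \eqref{P1}, with the principal logarithm.

An oscillator with real frequency $\omega$ and initial phase $\theta_0$, driven by $q$, advances by
\[
\theta(T)-\theta_0=T[\omega-2\im w(\omega)]-2\im\ln[1+c(T)e^{i\theta_0}] .
\]
The left side increases with $\omega$, and the last term has zero mean over $\theta_0$. Thus $\im w'\le1/2$ on the real axis.

Next, \eqref{ric} is equivalent to
\begin{equation}\label{duh}
m(\zeta,t)=\int_0^te^{i\zeta(t-t')}(q-q^*m^2)\,dt' .
\end{equation}
At fixed $N$ and $T$, integration by parts and iteration give $m=(i/\zeta)[q(t)-e^{i\zeta t}q(0)]+O(|\zeta|^{-2})$ for large $\zeta$. Therefore $w=i\langle|q|^2\rangle/\zeta+O(|\zeta|^{-2})$, and the Schwarz integral formula yields \eqref{P3}. Differentiating \eqref{ric} in $\zeta$ and using Gronwall's inequality shows that $w'\to0$ at infinity. The maximum principle then extends \eqref{P2} to the half-plane.

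\section{Finite-size population with regular frequencies: the variance}

Consider a bounded function $f$, analytic in the closed upper half-plane $\zeta=x+iy$, such that
\begin{equation}\label{class}
U\equiv\re f\ge0,\qquad \im f'\le1 .
\end{equation}
We first show that for real points $x_1,\dots,x_M$ at least $\pi$ apart,
\begin{equation}\label{sieve}
M\ln\cosh\bigg[\frac1M\sum_jU(x_j)\bigg]\le\frac1\pi\int U\,dx .
\end{equation}
This is a nonlinear analog of the large sieve inequality \cite{Montgomery}.

Let $\Lambda$ map a function on the line to $-\partial_y$ of its Poisson extension at $y=0$. This operator is symmetric, and \eqref{class} gives $\Lambda U\le1$. For $0<s<1$ put $x_s=\arcsin s$ and
\begin{equation}\label{rho}
\varrho(\zeta)=\sqrt{1-s^2/\sin^2\zeta},\qquad
\psi(x)=\int_{|x|}^{x_s}\sqrt{s^2/\sin^2t-1}\;dt,
\end{equation}
with $\psi=0$ for $|x|>x_s$. The principal branch of $\varrho$ is analytic for $y>0$.

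The function $i(\varrho-1)$ is $\pi$-periodic, decays exponentially as $y\to\infty$, and equals $-s/\zeta+O(1)$ near zero. On the real axis its real part is the derivative of $\sum_l\psi(x-\pi l)$. Its imaginary part is therefore
\begin{equation}\label{per}
\Lambda\sum_l\psi(x-\pi l)=\pi s\sum_l\delta(x-\pi l)-1+\re\varrho(x).
\end{equation}
For $|x|>x_s$ we have $\Lambda\psi=-r$, where $r(x)=\pi^{-1}\int\psi(t)(x-t)^{-2}dt$ is positive, even and decreasing in $|x|$. By \eqref{per}, on the whole line $\Lambda\psi=\pi s\delta-r$ with bounded $r$, and
\[
\sum_lr(x-\pi l)\le1 .
\]

The same bound holds for $\sum_jr(x-x_j)$. Indeed, if $|x-x_j|\le\pi/2$ for some $j$, move the other points toward $x_j$ until they occupy consecutive sites of $x_j+\pi\mathbb Z$, and fill the remaining sites. Otherwise do the same with the lattice $x+\pi/2+\pi\mathbb Z$, moving all points toward $x$. The moved and added points stay at distance at least $\pi/2>x_s$ from $x$, so the sum can only increase.

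Now multiply $\Lambda U\le1$ by $\sum_j\psi(x-x_j)\ge0$ and integrate. Since $U\ge0$,
\[
\pi s\sum_jU(x_j)\le\int U\,dx+M\int\psi\,dx .
\]
Here $\int\psi\,dx=2\int_0^{x_s}t\sqrt{s^2/\sin^2t-1}\,dt$. Differentiating in $s$, substituting $\sin t=s\sin\varphi$ and expanding in powers of $s$, we find
\[
\frac d{ds}\int\psi\,dx
=2\int_0^{\pi/2}\frac{\arcsin(s\sin\varphi)\,d\varphi}{\sin\varphi\sqrt{1-s^2\sin^2\varphi}}
=\pi\sum_{l\ge0}\frac{s^{2l+1}}{2l+1}=\pi\operatorname{artanh}s .
\]
The Legendre transform of $\int_0^s\operatorname{artanh}$ is $\ln\cosh$, so optimizing over $s$ gives \eqref{sieve}.

Regular frequencies are at least $\Delta=1/[Ng(0)]$ apart. Apply \eqref{sieve} to
\begin{equation}\label{scale}
f(\zeta)=\frac{2\pi}\Delta\,w\Big(\frac{\Delta\zeta}\pi\Big),\qquad x_j=\frac{\pi\omega_j}\Delta,
\end{equation}
and put $X=2kND$. By \eqref{P3}, the right side of \eqref{sieve} equals $NkX$. On the left we use $\sum_jw_j=KND/2$ and $v(\omega_j)\ge\re w_j-T^{-1}\ln2$, which follows from \eqref{P1}. Thus, for all $N$, $T$ and initial phases,
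\begin{equation}\label{finite}
\ln\cosh\Big[\max\Big(0,\;X-2\pi g(0)\frac NT\ln2\Big)\Big]\le kX .
\end{equation}
Since $\ln\cosh x\ge x-\ln2$, the product $ND$ is uniformly bounded for $T\ge N$.

A lower bound follows from the phase-volume argument of Ha and Ryoo \cite{HR}. The divergence of \eqref{model} is $K(1-N|R|^2)$, so the Jacobian of the flow is $\exp[KT(1-ND)]$. Its mean over the torus is one. Hence, for independent uniform initial phases,
\begin{equation}\label{lower}
\operatorname{Prob}(ND\le1-\eta)\le e^{-K\eta T}.
\end{equation}
Letting $T\to\infty$ in \eqref{finite}, and applying the Borel--Cantelli lemma to \eqref{lower} along integer $T$, we obtain the following.

\medskip\noindent\textbf{Result 1.} \emph{Let $H(k)$ be the positive root of $\ln\cosh H=kH$. For regular frequencies and every $N$,}
\begin{equation}\label{var}
1\le\liminf_{T\to\infty}ND\le\limsup_{T\to\infty}ND\le\frac{H(k)}{2k}.
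\end{equation}
\emph{The upper bound holds for all initial phases, and the lower bound for almost all.}
\medskip

The upper bound is strictly below $1/(1-k)$ for every $0<k<1$. To see this, integrate the inequality $1-\tanh x<(1+x/2)^{-2}$ to get $\ln\cosh x>x^2/(2+x)$, and set $x=2k/(1-k)$. So for regular Lorentzian frequencies no trajectory has the long-time variance of the linear theory.

At $K=0.5$, $1$ and $1.5$, the bound on $ND$ is below $1.05$, $1.22$ and $1.84$, while the linear values are $4/3$, $2$ and $4$. At weak coupling $H/(2k)=1+2k^2/3+O(k^4)$, so the term linear in $K$ is absent altogether. The proof used only the minimal spacing. It therefore covers any frequencies that are $\Delta$ apart, with $k=\pi K/(2N\Delta)<1$.

\section{Finite-size population with weak shot noise}\label{sec:weak}

We next resolve the balance $\sum_jw_j=KND/2$ in frequency. Take the long-time limit and suppose that
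\begin{equation}\label{mom}
ND=O(1),\qquad\langle|R|^4\rangle=O(N^{\alpha-2}),\qquad\alpha<1/2 .
\end{equation}
For regular sampling this follows from \eqref{weak} and \eqref{finite}. This section also covers random sampling, with $O$ and $o$ understood in probability. Write $\|q\|_p=\langle|q|^p\rangle^{1/p}$ and
\[
d\rho_N=\frac{K^2}{8\pi}NW\,d\nu,\qquad
\hat\rho_N(\tau)=\int e^{i\nu\tau}d\rho_N=N\langle q^*(t)q(t+\tau)\rangle,
\]
where $q$ is set to zero outside $[0,T]$.

Fix $\zeta$ with $y=\im\zeta>0$. The linear term of \eqref{duh} contributes exactly $\int i\,d\rho_N/(\zeta-\nu)$ to $Nw(\zeta)$. Since $|m|<1$, Eq.~\eqref{duh} gives $\|m\|_4\le2\|q\|_4/y$. By H\"older's inequality, the quadratic term contributes at most $4N\|q\|_4^4/y^3\to0$. The measures $\sigma_N$ and $\rho_N$ have bounded mass, so comparison with \eqref{P3} shows that
\begin{equation}\label{same}
\sigma_N-\rho_N\to0
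\end{equation}
on continuous functions vanishing at infinity.

The oscillators themselves satisfy
\[
z_j(t+\tau)=e^{i\omega_j\tau}z_j(t)+\int_0^\tau e^{i\omega_j(\tau-t')}(q-q^*z_j^2)(t+t')\,dt' .
\]
Multiply by $q^*(t)/T$, integrate over those $t$ for which $t$ and $t+\tau$ lie in $[0,T]$, and sum over $j$. With $\hat g_N(\tau)=N^{-1}\sum_je^{i\omega_j\tau}$ and $Z_\tau=N^{-1}\sum_je^{i\omega_j\tau}z_j^2$, this gives
\begin{multline}\label{lag}
\sum_je^{i\omega_j\tau}w_j=\frac2K\hat\rho_N(\tau)-\int_0^\tau\hat g_N(\tau-t')\hat\rho_N(t')\,dt'\\
+O\Big(\frac NT(1+\tau^2)+N|\tau|\,\|q\|_4^2\sup_{\tau'}\|Z_{\tau'}\|_2\Big).
\end{multline}

To estimate $Z$, average the equation of motion of $(z_jz_l^*)^2$ over time:
\[
|\omega_j-\omega_l|\,\big|\langle(z_jz_l^*)^2\rangle\big|\le4\langle|q|\rangle+1/T=O(N^{-1/2}).
\]
Consequently, uniformly in $\tau$,
\[
\|Z_\tau\|_2^2\le\frac{O(1)}{N^2}\sum_{j,l}\min\Big(1,\frac{N^{-1/2}}{|\omega_j-\omega_l|}\Big)=O(N^{-1/2}\ln N).
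\]
The last step uses $|\omega_j-\omega_l|\ge|j-l|\Delta$ for regular sampling. For random sampling one takes the expectation of the double sum and uses $g\le g(0)$. By \eqref{mom}, the error in \eqref{lag} is thus $o(1)(1+\tau^2)$.

Let $\phi(\omega)=\int\hat\phi(\tau)e^{i\omega\tau}d\tau$ be smooth with compact support. Integrate \eqref{lag} against $\hat\phi$. By dominated convergence, $\hat g_N$ may be replaced by the Fourier transform of $g$, so
\[
\sum_j\phi(\omega_j)w_j=\int\bigg[\frac2K\phi(\nu)-\int\frac{\phi(\nu)-\phi(\omega)}{i(\nu-\omega)}g(\omega)\,d\omega\bigg]d\rho_N(\nu)+o(1).
\]
The inner integral equals $\phi(\nu)S(\nu)-\int i\phi g\,d\omega/(\omega-\nu+i0)$. Using \eqref{same} and \eqref{P3}, we reach the balance relation
\begin{equation}\label{bal}
E_N(\phi)\equiv\sum_j\phi(\omega_j)w_j-N\int\phi\,g\,w\,d\omega=\frac2K\int\phi\,\varepsilon\,d\sigma_N+o(1).
\end{equation}
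The product $\varepsilon W$ is therefore set by the difference between a sum over the actual oscillators and the corresponding integral. This is where the sampling enters.

\section{Finite-size population with regular frequencies: the power spectrum}

For $p\ge0$ define the compact convex set
\[
\Omega_p=\{X+iY:\ |Y|<\pi/2,\ \ \ln\cosh X-\ln\cos Y\le p\}.
\]
Let $f$ be analytic and $\pi$-periodic in the open upper half-plane, with $f(i\infty)=p$, and let it satisfy \eqref{class}. We need the fact that
\begin{equation}\label{sub}
\re[n^*f(\zeta)]\le\max_{\xi\in\Omega_p}\re(n^*\xi)\qquad\text{whenever }\re n>0 .
\end{equation}
This is a form of the subordination theorem of Barnard and Lewis for bounded starlike functions \cite{BL}. We give a direct proof.

If $p=0$, then $f\equiv0$. Otherwise take $s^2=1-e^{-2p}$ in \eqref{rho} and put
\[
f_0=p+i\zeta+\ln(\cos\zeta-i\varrho\sin\zeta),\qquad n_0=-if_0'=1-1/\varrho .
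\]
This comparison function comes from the Marchenko--Ostrovskii comb map with equal slits \cite{MO}. It is $\pi$-periodic, with $f_0(i\infty)=p$. For $x_s<|x|\le\pi/2$ we have $\re f_0=0$ and $n_0<0$. For $|x|<x_s$,
\[
f_0=V(x)+ix,\qquad\cosh V=e^p\cos x,\qquad n_0=1-iV',\qquad
V'=\frac{-\sin x}{\sqrt{s^2-\sin^2x}} .
\]
On this interval $V''<0$, the function $f_0$ traces the right half of $\partial\Omega_p$, and $n_0$ is the outward normal. The normal takes every direction with positive real part.

Replace $f$ by $f(\cdot+\zeta_0)$ with any $\im\zeta_0>0$, and let $\Gamma=(f-f_0)/n_0$. As a function of $e^{2i\zeta}$, $n_0$ has a single simple zero in the unit disk, at the center, where $f-f_0$ also vanishes. So $\Gamma$ is analytic in the disk and continuous up to its boundary. Moreover, $\re\Gamma\le0$ for $x_s\le|x|\le\pi/2$.

A positive maximum of $\re\Gamma$ would thus occur at a real point with $|x|<x_s$. There $\re\Gamma'=0$ and $\im\Gamma'\ge0$, so
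\[
\im f'-1=\im(\Gamma n_0)'=\im\Gamma'-V''\re\Gamma>0,
\]
contrary to \eqref{class}. Hence $\re\{n_0^*(x)[f(x+\zeta_0)-f_0(x)]\}\le0$ for $|x|<x_s$. Since $\zeta_0$ is arbitrary, \eqref{sub} follows.

Now take regular frequencies and assume \eqref{weak}. Pass to a subsequence along which $\rho_N$, and hence $\sigma_N$, tends to a measure $\sigma$. For a smooth, compactly supported $\phi\ge0$, $\phi\not\equiv0$, superpose the neighborhoods of all the frequencies:
\[
F_N(\zeta)=\sum_j\phi(\omega_j)\,w\Big(\omega_j+\frac\zeta{\pi Ng(\omega_j)}\Big).
\]
By \eqref{P2}, $\re F_N\ge0$ and $\im F_N'\le\Phi+o(1)$, where $\Phi=(2\pi)^{-1}\int\phi\,d\omega$. To find the limit of $F_N$, we use that for fixed $\zeta$ with $\im\zeta>0$, uniformly in $\nu$,
\begin{equation}\label{kernel}
\frac1N\sum_j\frac{\phi(\omega_j)}{\omega_j-\nu+\zeta/[\pi Ng(\omega_j)]}
=\pi\phi(\nu)g(\nu)\cot(\zeta-x_N)+\pv\frac{\phi g\,d\omega}{\omega-\nu}+o(1),
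\end{equation}
where $x_N=\pi NG(\nu)+\pi/2$.

Away from the support of $\phi$, Eq.~\eqref{kernel} is just the convergence of a Riemann sum. For $\nu$ in a compact interval, put $Q=G^{-1}$, $u=G(\nu)$ and $e_j=u_j-u+\zeta/(\pi N)$, and let $Q[t,u]$ be the divided difference. We have $1/g(\omega_j)=Q[u_j,u]+O(|u_j-u|)$ and $|u_j-u|=O(|e_j|)$. The denominators in \eqref{kernel} are therefore $Q[u_j,u]\,e_j\,[1+O(1/N)]$. Since $N^{-1}\sum_j|e_j|^{-1}=O(\ln N)$, the left side equals
\[
\frac1N\sum_{|u_j-u|<1}\bigg[\frac{a(u)}{e_j}+\frac{a(u_j)-a(u)}{e_j}\bigg]+o(1),\qquad
a(t)=\frac{\phi(Q(t))}{Q[t,u]} .
\]
Here $j$ runs over the integers, and $a$, extended by zero, is Lipschitz uniformly in $u$. The first term gives the cotangent. The second is a Riemann sum with bounded terms and gives the principal value. This proves \eqref{kernel}.

Let $B_N$ be the integral of this principal value against $\sigma_N$. By \eqref{P3},
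\begin{align}
F_N(\zeta)-iB_N&=\pi\int\phi g\;i\cot(\zeta-x_N)\,d\sigma_N+o(1),\label{FN}\\
N\int\phi gw\,d\omega-iB_N&=\pi\int\phi g\,d\sigma_N .\label{mean}
\end{align}
Along a further subsequence, the image of the measure $\phi g\,d\sigma_N$ under $\nu\mapsto x_N$ mod $\pi$ converges. By \eqref{FN} and normality, $(F_N-iB_N)/\Phi$ then tends locally uniformly to a $\pi$-periodic function $f$ obeying \eqref{class}. Using also \eqref{bal} and \eqref{mean}, we get
\[
p=f(i\infty)=\frac2{K\Phi}\int\phi\kappa\,d\sigma,\qquad
\xi\equiv\lim\frac{\sum_j\phi(\omega_j)w_j-iB_N}\Phi=\frac2{K\Phi}\int\phi\,(1+i\beta)\,d\sigma .
\]

It remains to relate $\xi$ to $f$. Let $|n|=1$ and $\re n>0$. By \eqref{P2}, $\frac d{dt}\re[n^*w(\omega+int)]=-\im w'\ge-\frac12$. Together with \eqref{P1} this gives
\begin{equation}\label{ray}
\re(n^*w_j)\le\re[n^*w(\omega_j+int)]+t/2+3/T,\qquad t>0 .
\end{equation}
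Replace $t$ by $t/[\pi Ng(\omega_j)]$ and sum with weights $\phi(\omega_j)$. Since $N/T\to0$, we obtain $\re(n^*\xi)\le\re[n^*f(int)]+t$.

Now apply \eqref{sub} and let $t\to0$. The point $\xi$ lies in every supporting half-plane of $\Omega_p$ whose normal has $\re n\ge0$. The other directions follow because $\re\xi\ge0$ and $\Omega_p$ is symmetric about the imaginary axis. Hence $\xi\in\Omega_p$.

In particular, $\ln\cosh\re\xi\le p\le k\re\xi$, so $\re\xi\le H(k)$ for every $\phi$. This means that $d\sigma=(K/4\pi)\,h\,d\omega$ with a bounded function $h$. Then $\xi$ and $p$ are the $\phi$-weighted means of $(1+i\beta)h$ and $\kappa h$. Concentrating $\phi$ at a Lebesgue point of $h$, we arrive at the main result.

\medskip\noindent\textbf{Result 2.} \emph{For regular frequencies and weak shot noise, every limit spectrum has a density $\cW(\omega)$. At almost every $\omega$, the quantity $h=K\cW/2$ satisfies}
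\begin{equation}\label{law}
\cosh h\le e^{\kappa h}\cos(\beta h),\qquad|\beta|h<\pi/2 .
\end{equation}

For the Lorentzian, $\kappa=K/[2(1+\omega^2)]$ and $\beta=\kappa\omega$. To compare \eqref{law} with the linear theory, rewrite it as
\begin{equation}\label{law2}
\big|e^{\varepsilon h}-1\big|^2\le1-e^{-2\kappa h}.
\end{equation}
If both exponentials are linearized, equality in \eqref{law2} is exactly the spectrum \eqref{lin}.

The nonlinear bound is always smaller. Let $h>0$ and $\varepsilon h=x+iy$, so that $x>0$ and $|y|<\pi/2$. The left side of \eqref{law2} is at least $x^2+4\sin^2(y/2)$. In this range $4\sin^2(y/2)\ge y^2-y^4/12\ge1-e^{-y^2}$. Hence the left side exceeds $1-e^{-x^2-y^2}$, which gives $|\varepsilon h|^2<2\kappa h$. Also, $x^2+4\sin^2(y/2)<1$ forces $|y|<\pi/3$. There $2|\sin(y/2)|\ge3|y|/\pi$, which gives $|\varepsilon h|<\pi/3$. Thus
\begin{equation}\label{two}
\cW<\min\bigg\{\frac{2\pi g}{|\varepsilon|^2},\ \frac{2\pi}{3K|\varepsilon|}\bigg\}.
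\end{equation}
Near the resonance, the amplification $|\varepsilon|^{-2}$ is cut down to $|\varepsilon|^{-1}$. For the Lorentzian with $K=0.5$, $1$ and $1.5$, Eq.~\eqref{law} limits the peak to $2.09$, $2.44$ and $3.68$, whereas \eqref{lin} gives $32/9$, $8$ and $32$. The factor of more than three at $K=1$ is consistent with the several-fold discrepancy reported in Ref.~\onlinecite{KK26}.

Before integrating \eqref{two}, we check that no power escapes to infinite frequency. Let $0\le\phi\le1$, with $\phi=1$ on $[-L,L]$. By the real parts of \eqref{bal} and \eqref{mean},
\[
\frac2K\sum_j\phi(\omega_j)\re w_j\to\frac1{2\pi}\int\phi\cW\,d\omega .
\]
For large $N$, the frequencies outside $[-L,L]$ are at least $\ell/N$ apart for any $\ell\le1/g(L)$. Apply \eqref{sieve} to them, with $\Delta=\ell/N$ in \eqref{scale}. Using $\ln\cosh x\ge x-\ln2$ and \eqref{P1}, we get
\[
\sum_j[1-\phi(\omega_j)]\re w_j\le\frac{\pi\sigma_N(\mathbb R)}\ell+\frac{\ell\ln2}\pi\,G(-L)+o(1).
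\]
Letting $N$, $L$ and $\ell$ tend to infinity in this order shows that $ND\to(2\pi)^{-1}\int\cW\,d\omega$.

Outside a fixed neighborhood of zero, $\re\varepsilon\ge1-g(\omega)/g(0)$ is bounded below uniformly in $K$. By the first bound in \eqref{two}, this region contributes $O(1)$. Inside the neighborhood, $\re\varepsilon\ge1-k$ and $\beta=\frac K2\omega\int|g'(\nu)/\nu|\,d\nu+O(\omega^3)$. Integrating the second bound there gives the following.

\medskip\noindent\textbf{Result 3.} \emph{For regular frequencies and weak shot noise, in the long-time limit}
\begin{equation}\label{log}
\limsup ND\le C_g\ln\frac1{1-K/K_c}+O(1)\quad\text{as }K\uparrow K_c,\qquad
C_g=\frac{\pi^2g(0)^2}{3\int|g'(\nu)/\nu|\,d\nu}.
\end{equation}

The constant is $1/3$ for the Lorentzian and $\pi/6$ for the Gaussian distribution. For uniformly random initial phases, \eqref{lower} gives $\liminf ND\ge1$ almost surely, so the exponent of the variance is $\gamma'=0$. The susceptibility $N(\langle|R|^2\rangle-\langle|R|\rangle^2)$ of Ref.~\onlinecite{Hong} is at most $ND$ and obeys \eqref{log} as well.

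For the same initial phases, the spectrum is determined at weak coupling. Equation~\eqref{law} gives $h\le H(\kappa)$, that is, $\cW\le2\pi g\,[1+O(K^2)]$, while $\int\cW\,d\omega\ge2\pi$. Hence $\int|\cW-2\pi g|\,d\omega=O(K^2)$. The first-order correction contained in \eqref{lin} does not survive at long times.

\section{Finite-size population with random frequencies}

We turn to random sampling, the case simulated in Ref.~\onlinecite{KK25}. The initial phases are arbitrary, and $\mathbb E$ is the mean over realizations. In the long-time limit we assume
\begin{equation}\label{weakr}
\mathbb E\langle|R|^4\rangle=O(N^{-2}).
\end{equation}
Then \eqref{mom} holds in probability and $\sigma_N(\mathbb R)$ is uniformly integrable. Along a subsequence, $\mathbb E\rho_N$ and $\mathbb E\sigma_N$ have a common limit $\sigma$.

Take compact intervals $J\subset J'\subset J''$, each interior to the next, and a smooth $0\le\phi\le1$ supported in $J$. Put $\bar g=\max_Jg$ and $\mu=\sum_j\phi(\omega_j)\delta_{\omega_j}-N\phi g\,d\omega$. Fix $\lambda>0$ and a unit $n$ with $\re n\ge2^{-1/2}$, and let $\zeta_0=in/(N\lambda)=x_0+2iy_0$.

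By \eqref{P3} and the uniform continuity of the Cauchy transform of $\phi g$, shifting the argument of $w$ by $\zeta_0$ changes $N\int\phi gw\,d\omega$ by $o(1)$. So \eqref{ray} gives
\begin{equation}\label{r1}
\re[n^*E_N(\phi)]\le\bigg|\int w(\omega+\zeta_0)\,d\mu\bigg|+\frac{\bar g|J|}{2\lambda}+o(1).
\end{equation}
Let $P=\partial_yv=-\im w'$. Write $w(\omega+\zeta_0)=-2i\int_{y_0}^\infty w'(\omega+x_0+2iy)\,dy$, and express $w'$ through the values of $P$ at height $y$ by the Schwarz formula. Then
\begin{equation}\label{r2}
\bigg|\int w(\omega+\zeta_0)\,d\mu\bigg|\le\iint_{y>y_0}|P|\,C\,dx\,dy,\qquad
C(x,y)=\bigg|\int\frac{d\mu(\omega)}{\omega+x_0+iy-x}\bigg| .
\end{equation}

The empirical distribution function differs from $G$ by $O(N^{-1/2})$. Integration by parts therefore gives $C=O(\sqrt N)/(1+y)$ outside the box $\mathcal B=J'\times(y_0,1)$. By \eqref{P3}, $|P|\le v/y$ and $\int v\,dx=O(1/N)$. The exterior of $\mathcal B$ thus contributes $O(N^{-1/2}\ln N)$ to \eqref{r2}.

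Inside the box we have
\begin{equation}\label{r3}
\int_{J'}|P|\,dx\le|J'|+o(1),\quad
\int_{J'}|P|\,dx\le\frac{\pi\sigma_N(J'')+O(y)}{Ny},\quad
\iint_{\mathcal B}P^2\le\frac{\pi\sigma_N(J'')+o(1)}{2N}.
\end{equation}
The first estimate follows from $|P|\le1+P$, $P=-\partial_x\im w$ and $|w|\le\langle|q|\rangle\to0$. The second follows from $|P|\le v/y$ and \eqref{P3}. For the third, take a smooth $0\le\chi(x)\le1$ equal to one on $J'$ and supported in $J''$. Green's identity gives
\[
\iint_{y>0}\chi|\nabla v|^2=-\int_{y=0}\chi vP\,dx+\frac12\iint_{y>0}\chi''v^2 .
\]
Here $-P\le1/2$, and the last term is $O(N^{-3/2})$ because $v=O(\min\{N^{-1/2},(Ny)^{-1}\})$.

For any $\vartheta>0$, distinguishing whether $C\le N\lambda\vartheta$ or not,
\begin{equation}\label{r4}
|P|\,C\le N\lambda\vartheta|P|+N\lambda P^2+\frac{C^4}{(N\lambda)^3\vartheta^2}.
\end{equation}
Choose $\vartheta=\max\{(y_1/y)^{3/4},(y_1/y)^{1/4}\}$ with $y_1=\max\{y_0,\bar g/(N\lambda^2)\}$. Use the first estimate in \eqref{r3} for $y<y_1$, the second for $y>y_1$, and the third for $P^2$. The first two terms of \eqref{r4} then integrate over $\mathcal B$ to at most
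\[
4\bar g|J'|/\lambda+5\pi\lambda\,\sigma_N(J'')+o(1).
\]

The quantity $C$ is the modulus of a centered sum of independent terms. Hence $\mathbb EC^4$ is at most an absolute constant times $(N\bar g/y)^2+N\bar g/y^3$. Up to that constant, the mean integral of the last term of \eqref{r4} is at most
\[
\frac{|J'|}{(N\lambda)^3}\bigg[\frac{4N^2\bar g^2}{y_1}+\frac{N\bar g}{y_0^2}\bigg]\le\frac{12\,\bar g|J'|}\lambda .
\]
Insert these bounds and \eqref{bal} into \eqref{r1}. The left side is now uniformly integrable and the main terms on the right are nonnegative, so the $o(1)$ errors drop out of the mean. With an absolute constant $c$,
\[
\frac2K\int\phi\re(n^*\varepsilon)\,d\sigma\le c\,\big[\lambda\sigma(J'')+\bar g|J'|/\lambda\big].
\]

Finally, let $J$ be a short interval around $\omega_0$ whose ends carry no mass, and take $\arg n=\frac12\arg\varepsilon(\omega_0)$. Then $\re(n^*\varepsilon)\ge|\varepsilon(\omega_0)|/2$ on $J$. Let $\phi$ increase to one inside $J$, shrink $J'$ and $J''$ to $J$, and set $\lambda=|\varepsilon(\omega_0)|/(2cK)$. This gives $\sigma(J)\le4c^2K^2\bar g|J|/|\varepsilon(\omega_0)|^2$, which proves our last result.

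\medskip\noindent\textbf{Result 4.} \emph{For random frequencies under \eqref{weakr}, every long-time limit of $N\,\mathbb EW\,d\omega$ has a density $\cW$, and almost everywhere}
\begin{equation}\label{random}
\cW\le C_0\,\frac{2\pi g}{|\varepsilon|^2},
\end{equation}
\emph{where $C_0$ does not depend on $g$, $K$ or $\omega$.}

\section{Conclusions and discussion}

We have described the subcritical shot noise at times beyond the reach of linearization. The balance relation \eqref{bal} holds for both kinds of sampling. For regular frequencies, the difference between the sum and the integral in it cannot exceed a fixed level, however strong the noise is. The spectrum then obeys \eqref{law}, and the formula of Kirillov and Klinshov \cite{KK25} is the small-amplitude approximation of this bound. For random frequencies the difference is allowed to grow with the noise, and we recover the shape of that formula as an upper bound. Our results therefore do not conflict with the simulations of Ref.~\onlinecite{KK25}.

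The failure of the linear theory for regular sampling was discovered numerically \cite{Hong,KK26}. To our knowledge it had not been proved, and neither \eqref{law} nor \eqref{log} had been proposed. If the shot noise is weak, \eqref{log} rules out both Daido's exponent $1$ and the measured exponent $1/4$ as asymptotic values for this sampling. The latter would then be an effective exponent over the simulated range.

Result 1 is unconditional. Results 2--4 depend on the moment conditions \eqref{weak} or \eqref{weakr}, which we have not derived from the dynamics. Read without any assumption, Result 2 says that a limit spectrum can violate \eqref{law} only if the kurtosis exceeds $N^\alpha$ infinitely often for every $\alpha<1/2$. We have not shown that the logarithm in \eqref{log} is attained, or determined whether \eqref{lin} is exact at long times for random frequencies. The slow spectral oscillations seen at times of order $N$ \cite{KK26} also remain to be described.

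\section*{Data Availability Statement}

This work is analytical and produced no data. The numerical values of the bounds are evaluations of the stated formulas.

\begin{thebibliography}{99}
\bibitem{Kuramoto} Y. Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence} (Springer, 1984).
\bibitem{Acebron} J. A. Acebr\'on \emph{et al.}, Rev. Mod. Phys. \textbf{77}, 137 (2005).
\bibitem{OA} E. Ott and T. M. Antonsen, Chaos \textbf{18}, 037113 (2008).
\bibitem{Daido} H. Daido, J. Stat. Phys. \textbf{60}, 753 (1990).
\bibitem{HBC} E. J. Hildebrand, M. A. Buice, and C. C. Chow, Phys. Rev. Lett. \textbf{98}, 054101 (2007).
\bibitem{KK25} S. Yu. Kirillov and V. V. Klinshov, Chaos \textbf{35}, 093117 (2025); arXiv:2506.22160.
\bibitem{KK22} V. V. Klinshov and S. Yu. Kirillov, Phys. Rev. E \textbf{106}, L062302 (2022).
\bibitem{OG} O. E. Omel'chenko and G. A. Gottwald, arXiv:2511.03700 (2025).
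\bibitem{Legare} A. P. L\'egar\'e, A. L\'egar\'e, N. Doyon, and P. Desrosiers, arXiv:2612.02251 (2026).
\bibitem{Hong} H. Hong, H. Chat\'e, L.-H. Tang, and H. Park, Phys. Rev. E \textbf{92}, 022122 (2015); arXiv:1503.06393.
\bibitem{Park} S.-C. Park and H. Park, arXiv:2406.18904 (2024).
\bibitem{KK26} S. Yu. Kirillov and V. V. Klinshov, arXiv:2603.28523 (2026).
\bibitem{MMS} S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, Chaos \textbf{19}, 043104 (2009).
\bibitem{JM} R. Johnson and J. Moser, Commun. Math. Phys. \textbf{84}, 403 (1982).
\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons} (Springer, 1987).
\bibitem{Montgomery} H. L. Montgomery, Bull. Am. Math. Soc. \textbf{84}, 547 (1978).
\bibitem{HR} S.-Y. Ha and S. W. Ryoo, arXiv:2004.05252 (2020).
\bibitem{BL} R. W. Barnard and J. L. Lewis, Pacific J. Math. \textbf{56}, 333 (1975).
\bibitem{MO} V. A. Marchenko and I. V. Ostrovskii, Math. USSR Sbornik \textbf{26}, 493 (1975).
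\end{thebibliography}

\end{document}
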